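\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cmp}{_{\mathrm{c}}}
\newcommand{\cf}[1]{\mathbf{1}_{#1}}
\newcommand{\cball}{\overline{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\person}[1]{\textsc{#1}}

\title{Singular Coverings and\\ a Banach--Tarski Paradox for Computable Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
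\maketitle

\begin{abstract}
Open sets have an area, so finitely many disjoint ones cannot be rotated to
cover the sphere twice. We show that six disjoint \emph{r.e.}\ open sets can be
rotated to cover its \emph{computable} points twice, and that five cannot.
In dimension three and above, finitely many disjoint r.e.\ open subsets of any
ball can be moved to cover all computable points of any bounded set.

This comes from a general transfer principle, which also yields an effective
form of Tarski's alternative for every computable group action. On the sphere
we determine exactly how far such a paradox can reach: to the points that are
not Martin-L\"of random. Hence an $\omega$-model of $\mathsf{RCA}_0$ has a
Banach--Tarski paradox with open pieces if and only if it violates weak weak
K\H{o}nig's lemma.
\end{abstract}

\section{Introduction}\label{s:Intro}
A Turing machine knows a real vector only through rational approximations.
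The points it can produce and the sets in which it can confirm membership
are described in the following \cite{Weih00}

\begin{definition}\label{d:Open}
Let $X$ be $\IR^d$ or the unit sphere $\IS\subseteq\IR^3$.
A point $x\in X$ is \emph{computable} if some Turing machine, on input $n$,
outputs a rational point within distance $2^{-n}$ of $x$.
The set of these points is written $X\cmp$.
A subset of $X$ is \emph{r.e.\ open} if it is the union of a recursively
enumerable family of open rational balls. Its complement is then
\emph{co-r.e.\ closed}.
\end{definition}

\subsection{Singular Coverings}
R.e.\ open sets may be small and still contain everything a machine can produce.
The classical statement is due to \person{Kreisel} and \person{Lacombe}
\cite{KrLa57} and to \person{Zaslavski\u{\i}} and \person{Tse\u{\i}tin}
\cite{ZaTs62}:

\begin{fact}\label{f:Singular}
$\IR\cmp$ is contained in r.e.\ open sets of arbitrarily small Lebesgue measure.
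\end{fact}

\person{Le Roux} and \person{Ziegler} \cite{LeZi08} started from these
\emph{singular coverings} and asked which co-r.e.\ closed sets can be free of
computable points. Every such set is a part of space that can be removed without
affecting the computable points. The present work asks how much of the notion of
volume can be removed with it.

Fact~\ref{f:Singular} destroys \emph{countable} additivity. It leaves
\emph{finite} additivity alone: the computable points of the line and of the
plane do carry a finitely additive volume invariant under computable isometries
(Section~\ref{s:Sphere}). We shall see that in space this is lost as well, and
that r.e.\ open sets witness the loss.

\subsection{Paradoxical Decompositions}

\begin{definition}\label{d:Paradox}
Let a group $\Gamma$ act on $X$.
\begin{enumerate}
\item[a)] A non-empty invariant set $Y\subseteq X$ is \emph{paradoxical with $n$
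pieces} if there are pairwise disjoint $A_1,\ldots,A_n\subseteq X$, elements
$g_1,\ldots,g_n\in\Gamma$, and some $k<n$ such that
\[ Y\subseteq g_1A_1\cup\ldots\cup g_kA_k \qquad\text{and}\qquad
   Y\subseteq g_{k+1}A_{k+1}\cup\ldots\cup g_nA_n \enspace. \]
It is \emph{effectively paradoxical} if the $A_i$ can be taken r.e.\ open.
\item[b)] For $Y,V\subseteq X$ write $Y\preceq V$ if there are pairwise disjoint
r.e.\ open $A_1,\ldots,A_n\subseteq V$ and $g_1,\ldots,g_n\in\Gamma$ with
$Y\subseteq g_1A_1\cup\ldots\cup g_nA_n$.
\end{enumerate}
\end{definition}
\noindent
In a), the sets $A_i\cap Y$ form a paradoxical decomposition of $Y$ in the usual
sense \cite[\textsc{Definition~1.1}]{Wago85}.

By the theorem of \person{Banach} and \person{Tarski} \cite{BaTa24}, the sphere is
paradoxical under rotations. This is the standard example of an existence claim
without constructive content; it serves as such in
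\cite[\textsc{Example~10}]{Zieg09}. The closest predecessor of our result is a
theorem of \person{Dougherty} and \person{Foreman} \cite{DoFo94}:

\begin{fact}\label{f:DF}
There are pairwise disjoint open $A_1,\ldots,A_6\subseteq\IS$ and rotations $g_i$
such that $g_1A_1\cup g_2A_2\cup g_3A_3$ and $g_4A_4\cup g_5A_5\cup g_6A_6$ are
both dense in $\IS$.
\end{fact}
\noindent
One of the two unions must miss at least half of the area. We show that all of
the missing part can be hidden in co-r.e.\ closed sets without computable points.
Call a rotation or a rigid motion \emph{rational} if its coefficients are.

\begin{theorem}\label{t:Main}
\begin{enumerate}
\item[a)] $\IS\cmp$ is effectively paradoxical with six pieces under rational rotations.
\item[b)] Five pieces do not suffice, even if arbitrary open sets and arbitrary
isometries are allowed.
\item[c)] Let $d\geq3$. Under rational rigid motions, $Y\preceq V$ holds for every
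bounded $Y\subseteq\IR^d\cmp$ and every non-empty open $V\subseteq\IR^d$.
\item[d)] Claim~c) fails for $d\leq2$, even under all computable isometries.
\end{enumerate}
\end{theorem}

Thus in recursive mathematics, where there are no other points, a pea can be
rearranged to cover the sun, and membership in each piece is semi-decidable.

Density does not give this, for a dense r.e.\ open set may well miss computable
points. Nor can one attend to these points one after the other. They have no
effective listing, and a program that seems to describe one may stall forever,
or resume when much of the construction is already fixed. Moreover the poles of
the rotations are computable and cannot be discarded.

Section~\ref{s:Transfer} overcomes this by a principle valid for all computable
group actions. Section~\ref{s:Paradox} derives Theorem~\ref{t:Main} and an
effective Tarski alternative. Section~\ref{s:Random} uses a different method to
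identify the \emph{largest} effectively paradoxical subset of the sphere.
Earlier ideas that enter the proofs are credited in Section~\ref{s:Related}.

\section{Convex Rules on Computable Points}\label{s:Transfer}
Let $X$ be any non-empty computable metric space
\cite[\textsc{Section~8.1}]{Weih00}. Definitions~\ref{d:Open} and
\ref{d:Paradox} apply to it, with the distinguished dense sequence in place of
the rational points. A group $\Gamma$ \emph{acts computably} on $X$ if each
single map $x\mapsto gx$ is computable. The action need not be free or isometric.

We use three standard properties. Computable maps send computable points to
computable points. Preimages of r.e.\ open sets under computable maps are
r.e.\ open, uniformly. Membership of a given computable point in an r.e.\ open
set is semi-decidable, uniformly in the set.

\begin{definition}\label{d:Rule}
Let $\Delta=\{(u_0,\ldots,u_m)\in[0,1]^{m+1}:\sum_iu_i=1\}$.
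A \emph{convex rule} consists of elements $g_1,\ldots,g_k\in\Gamma$ and a
computable convex function $\Phi:\Delta^k\to\IR$.
The \emph{defect} at $x$ of a $\Delta$-valued function $p$ is
\[ \Phi[p](x)\;:=\;\Phi\big(p(g_1x),\ldots,p(g_kx)\big)\enspace. \]
\end{definition}
\noindent
For instance, $m$ disjoint sets amount to a function into the vertices of
$\Delta$, and counting how many of their translates contain $x$ is an affine
operation. On computable points, solutions to convex rules can be made
computable at an arbitrarily small price:

\begin{theorem}\label{t:Transfer}
Let $\Gamma$ act computably on $X$ and fix a convex rule. Suppose that some
function $p^*:X\cmp\to\Delta$, not assumed computable or even continuous, has
$\Phi[p^*]\leq0$ on $X\cmp$. Then for every $\epsilon>0$ there are an r.e.\ open
$U\supseteq X\cmp$ and a computable $p:U\to\Delta$ with
$\Phi[p]\leq\epsilon$ on $X\cmp$.
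\end{theorem}
\noindent
The proof chooses countably many local solutions by diagonalization and then
averages them.

\subsection{Diagonal Coverings}
Let $(\varphi_e)_{e\geq0}$ be the usual numbering of the partial recursive
functions, and let $H$ be the set of all $e$ for which $\varphi_e(e)$ is defined.
The familiar argument behind Fact~\ref{f:Singular} has nothing to do with measure:

\begin{lemma}\label{l:Diagonal}
Let $O_{e,j}\subseteq X$ be r.e.\ open uniformly in $e,j\in\IN$, and suppose
$X\cmp\subseteq\bigcup_jO_{e,j}$ for every $e$. Then
$X\cmp\subseteq\bigcup_{e\in H}O_{e,\varphi_e(e)}$.
\end{lemma}
\begin{proof}
Fix $x\in X\cmp$. Given $e$, dove-tailing finds some $j$ with $x\in O_{e,j}$.
This defines a total recursive function $e\mapsto j$, say $\varphi_a$.
Then $a\in H$ and $x\in O_{a,\varphi_a(a)}$.
\end{proof}

\subsection{Patching along Orbits}
We have no control over the order in which the elements of $H$ appear.
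The averaging must therefore obey an estimate that is independent of this order.
It is supplied by Claim~c) of

\begin{lemma}\label{l:Patch}
\begin{enumerate}
\item[a)] There is a uniformly computable sequence of total functions
$q_j:X\to\Delta$ such that, for each finite $F\subseteq X$, the restrictions
$q_j|_F$ are dense in $\Delta^F$.
\item[b)] Let $G=G^{-1}\subseteq\Gamma$ be finite, $\psi:X\to[0,1]$, and
$R\geq1$ an integer. Put
\[ \theta(y):=\min\big\{|w|/R+\psi(wy)\;:\;
   w\text{ a word over }G\text{ of length }|w|\leq R\big\}\enspace. \]
Then $0\leq\theta\leq\psi$, and $|\theta(gy)-\theta(y)|\leq1/R$ for $g\in G$.
If $\psi(wy)=1$ whenever $|w|\leq R$, then $\theta(y)=1$.
\item[c)] To a sequence $t=(t_n)_{n\geq0}$ in $[0,1]$ with some entry equal to
$1$, assign the weights $\pi_n(t):=t_n\prod_{l<n}(1-t_l)$. They add up to $1$,
and they vanish for $n>N$ if $t_N=1$. Any two such sequences satisfy
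\[ \sum\nolimits_n|\pi_n(t)-\pi_n(t')|\;\leq\;2\sum\nolimits_n|t_n-t'_n|\enspace. \]
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item[a)] List all functions of the form
\[ q(y)=\frac{\eta c_0+\sum_{i=1}^l h_i(y)\,c_i}{\eta+\sum_{i=1}^l h_i(y)},
   \qquad h_i(y)=\max\{0,\,r-d(y,a_i)\}, \]
with $a_i$ from the distinguished dense sequence, rational $c_i\in\Delta$, and
rational $r,\eta>0$. Given $F=\{y_1,\ldots,y_l\}$, take $3r$ below the mutual
distances and $d(a_i,y_i)<r/2$. Then $h_i(y_i)>r/2$ and $h_i(y_{i'})=0$ for
$i'\neq i$. Hence $q(y_i)\to c_i$ as $\eta\to0$.
\item[b)] The empty word gives $\theta\leq\psi\leq1$. Words longer than $R$ would
contribute more than $1$, so the minimum may be extended over all words. Using
the words $wg$ we get $\theta(y)\leq\theta(gy)+1/R$, and the reverse estimate
follows with $g^{-1}$. The last assertion is immediate.
\item[c)] Let $\xi_0,\xi_1,\ldots$ be independent and uniformly distributed in
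$[0,1)$. Then $\pi_n(t)$ is the probability that $n$ is the least index with
$\xi_n<t_n$. The least indices for $t$ and for $t'$ agree unless some $\xi_n$
falls between $t_n$ and $t'_n$. That event has probability at most
$\sum_n|t_n-t'_n|$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof (Theorem~\ref{t:Transfer}).]
We may take $\epsilon$ rational. Let $G:=\{g_1^{\pm1},\ldots,g_k^{\pm1}\}$.
By uniform continuity there is an integer $R\geq1$ such that moving each argument
of $\Phi$ by at most $2/R$ in the $1$-norm changes its value by at most
$\epsilon/2$. Put $R_e:=2^{e+1}R$, so that $\sum_{e\geq0}1/R_e=1/R$.

\smallskip\noindent\emph{Local solutions.}
With $q_j$ from Lemma~\ref{l:Patch}a), the sets
\[ O_{e,j}:=\big\{y\in X\;:\;\Phi[q_j](wy)<\epsilon/4
   \text{ for all words $w$ over $G$ with }|w|\leq R_e\big\} \]
are uniformly r.e.\ open. For fixed $e$ they cover $X\cmp$. Indeed, if $x$ is
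computable, then so are the finitely many points $g_iwx$ with $|w|\leq R_e$, and
it suffices to take $q_j$ close enough to $p^*$ on these.

Let $\psi_j$ be the function $2-4\Phi[q_j]/\epsilon$ truncated to $[0,1]$.
Let $\theta_{e,j}$ be obtained from $\psi_j$ and $R_e$ by Lemma~\ref{l:Patch}b).
These functions are total and uniformly computable, and
\begin{equation}\label{e:Cutoff}
 \theta_{e,j}=1\text{ on }O_{e,j},\qquad\qquad
 \theta_{e,j}(y)>0\;\Rightarrow\;\Phi[q_j](y)<\epsilon/2\enspace.
\end{equation}

\noindent\emph{Averaging.}
Enumerate $H$ without repetition as $e_0,e_1,\ldots$ and put
$j_n:=\varphi_{e_n}(e_n)$. By Lemma~\ref{l:Diagonal}, the r.e.\ open set
$U:=\bigcup_nO_{e_n,j_n}$ contains $X\cmp$. For $y\in U$ the sequence
$\big(\theta_{e_n,j_n}(y)\big)_n$ has an entry equal to $1$. Write $\pi_n(y)$ for
its weights according to Lemma~\ref{l:Patch}c), and define
\[ p(y)\;:=\;\sum\nolimits_n\pi_n(y)\,q_{j_n}(y)\;\in\;\Delta\enspace. \]
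To compute $p(y)$, search for an $N$ with $y\in O_{e_N,j_N}$ and sum over
$n\leq N$.

\smallskip\noindent\emph{The defect.}
Let $x\in X\cmp$. Then $x$ and all $g_ix$ lie in $U$. Since the $e_n$ are
distinct, Lemma~\ref{l:Patch}b+c) gives
\[ \sum\nolimits_n|\pi_n(g_ix)-\pi_n(x)|\;\leq\;2\sum\nolimits_n1/R_{e_n}
   \;\leq\;2/R\enspace. \]
Hence $p(g_ix)$ lies within $2/R$ of $v_i:=\sum_n\pi_n(x)\,q_{j_n}(g_ix)$.
The weights in $v_i$ do not depend on $i$, and $\pi_n(x)>0$ implies
$\theta_{e_n,j_n}(x)>0$. So convexity and (\ref{e:Cutoff}) yield
\[ \Phi(v_1,\ldots,v_k)\;\leq\;\sum\nolimits_n\pi_n(x)\,\Phi[q_{j_n}](x)
   \;\leq\;\epsilon/2\enspace. \]
By the choice of $R$ it follows that $\Phi[p](x)\leq\epsilon$.
\end{proof}
\noindent
The algorithm never consults $p^*$. Its existence only guarantees that the
searches in Lemma~\ref{l:Diagonal} terminate.

\section{Paradoxes with R.E.\ Open Pieces}\label{s:Paradox}
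Theorem~\ref{t:Transfer} produces functions, whereas we want disjoint sets.
We obtain them by majority: a point goes to the piece that holds more than half
of its weight. Free groups leave enough room for the loss this causes.

\begin{proposition}\label{p:Free}
Let the free group on $\gamma_1,\ldots,\gamma_n$ act computably on $X$, and
suppose the stabilizer of each computable point is trivial or cyclic. Then there
are pairwise disjoint r.e.\ open sets $A_1,\ldots,A_n\subseteq X$ such that
\emph{any three} of $\gamma_1^{-1}A_1,\ldots,\gamma_n^{-1}A_n$ cover $X\cmp$.
\end{proposition}
\begin{proof}
Turn $X\cmp$ into a graph with one edge $(x,i)$ joining $x$ to $\gamma_ix$ for
each $x$ and $i$. Loops and multiple edges are allowed. The components are the
orbits, and the fundamental group of a component is isomorphic to the stabilizer
of any of its points. So each component contains at most one cycle.

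Therefore each edge can be assigned to one of its endpoints in such a way that no
vertex receives two edges. In a tree, pick a root and assign each edge to the
endpoint farther from it. If there is a cycle, run once around it and assign each
of its edges to the vertex that follows. Assign the remaining edges to the
endpoint farther from the cycle.

Let $P_i$ consist of all $\gamma_ix$ such that the edge $(x,i)$ is assigned to
$\gamma_ix$. These sets are pairwise disjoint. If $\gamma_ix\notin P_i$, then
$(x,i)$ is assigned to $x$, and for given $x$ this happens for at most one $i$.
Put $p_i^*:=\cf{P_i}$ for $1\leq i\leq n$ and $p_0^*:=1-\sum_{i\geq1}p_i^*$.
Then $\Phi[p^*]\leq0$ holds on $X\cmp$ for the rule
\[ \Phi[p](x)\;=\;\sum\nolimits_{i=1}^n\big(1-p_i(\gamma_ix)\big)\;-\;1\enspace. \]
Take $U$ and $p$ from Theorem~\ref{t:Transfer} with $\epsilon=1/3$. The sets
$A_i:=\{y\in U:p_i(y)>1/2\}$ are r.e.\ open and pairwise disjoint.
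If a computable $x$ had $\gamma_ix\notin A_i$ for three indices $i$, then
$\Phi[p](x)\geq3/2-1>\epsilon$, a contradiction.
\end{proof}

\subsection{The Sphere and Euclidean Space}\label{s:Sphere}

\begin{fact}[\cite{Swie94}]\label{f:Free}
The rotations through $\arccos\tfrac35$ about two coordinate axes of $\IR^3$
generate a free group of rank two.
\end{fact}
\noindent
This group consists of rational rotations and has free subgroups of every finite
rank. Rotations fixing a given point of $\IS$ commute, and abelian subgroups of
free groups are trivial or cyclic. Hence Proposition~\ref{p:Free} applies to
$\IS$ for every $n$. Let $\lambda$ denote area on $\IS$, normalized to
$\lambda(\IS)=1$.

\begin{proof}[Proof (Theorem~\ref{t:Main}).]
\begin{enumerate}
\item[a)] Apply Proposition~\ref{p:Free} with $n=6$ and put $g_i:=\gamma_i^{-1}$.

\item[b)] This is the open-set form of a bound of \person{Wehrung} \cite{Wehr94},
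and we include a proof. With five pieces, one of the two families has at most two
members. Say $\IS\cmp\subseteq g_1A_1\cup g_2A_2$, where $A_2$ may be empty. Let
$C$ be a non-empty piece of the other family. The open set $g_2(A_1\cup C)$ is
disjoint from $g_2A_2$. Its computable points, which are dense in it, thus lie in
$g_1A_1$. Hence $g_2(\overline{A_1}\cup C)\subseteq g_1\overline{A_1}$. Since $C$
is open and disjoint from $A_1$, it is disjoint from $\overline{A_1}$. We get
$\lambda(\overline{A_1})+\lambda(C)\leq\lambda(\overline{A_1})$, although
$\lambda(C)>0$.

\item[c)] After a rational translation, $V$ contains
\[ D:=\big\{(u,v)\in\IR^3\times\IR^{d-3}\;:\;0<\|u\|<r,\ \|v\|<r\big\} \]
for some rational $r>0$. Finitely many rational translates $D+t_1,\ldots,D+t_m$
cover the closure of $Y$. Apply Proposition~\ref{p:Free} to $\IS$ with $n=3m$.
The sets $\hat A_i:=\{(u,v)\in D:u/\|u\|\in A_i\}$ are pairwise disjoint
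r.e.\ open subsets of $V$. Each $y\in Y$ has the form $(u,v)+t_j$ with
$(u,v)\in D$, and then $u/\|u\|$ is computable. So $(\gamma_iu,v)\in\hat A_i$ for
some $i\in\{3j-2,3j-1,3j\}$. Thus $Y\subseteq\bigcup_ig_i\hat A_i$ for the
motions $g_i(u,v):=(\gamma_i^{-1}u,v)+t_{\lceil i/3\rceil}$.

\item[d)] For $d\leq2$ the group $\Gamma$ of computable isometries is solvable,
so it has a right-invariant mean. For bounded $E\subseteq\IR^d\cmp$, let $\mu(E)$
be the mean of the bounded function $g\mapsto|gE\cap\IZ^d|$. Then $\mu$ is
finite, finitely additive and $\Gamma$-invariant. Let $V$ be the open unit ball.
Every $gV$ contains a lattice point, hence $\mu(V\cap\IR^d\cmp)\geq1$.
Now $Y\preceq V$ implies $\mu(Y)\leq\mu(V\cap\IR^d\cmp)$. This fails if $Y$
consists of the computable points of two disjoint rational translates of $V$.
\qedhere
\end{enumerate}
\end{proof}

The rotated pieces within each family overlap, and they have to:

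\begin{observation}
$\IS\cmp$ cannot be covered by two disjoint non-empty r.e.\ open sets.
\end{observation}
\noindent
Otherwise we could decide, for each dyadic parameter of a computable path from
one set to the other, which set contains the corresponding point. Bisection would
then produce a computable point lying in both closures, and so in neither set.

\subsection{Arbitrary Actions}
\person{Tarski}'s alternative says that a set acted on by a group is paradoxical
if and only if its power set carries no invariant finitely additive probability
measure \cite[\textsc{Corollary~9.2}]{Wago85}. On computable points, the
r.e.\ open sets already detect which case occurs. No free subgroups are needed
for this.

\begin{theorem}\label{t:Tarski}
For any group $\Gamma$ acting computably on $X$, the following are equivalent:
\begin{enumerate}
\item[(1)] $X\cmp$ is paradoxical, with arbitrary pieces.
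\item[(2)] There are an r.e.\ open $U\supseteq X\cmp$, computable
$p_1,\ldots,p_k:U\to[0,1]$ and $h_1,\ldots,h_k\in\Gamma$ with
$\sum_ip_i\leq1$ on $U$ and $\sum_ip_i(h_ix)\geq3$ for all $x\in X\cmp$.
\item[(3)] For some $n\geq1$ there are finitely many r.e.\ open sets $A_i$ and
elements $g_i\in\Gamma$ such that no point lies in more than $n$ of the $A_i$,
while every computable point lies in at least $2n$ of the $g_iA_i$.
\item[(4)] The Boolean algebra generated by the sets $A\cap X\cmp$, $A$ r.e.\ open,
carries no invariant finitely additive probability measure.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). There are finitely many disjoint $P_i\subseteq X\cmp$ and
$f_i\in\Gamma$ such that each $x\in X\cmp$ has $f_ix\in P_i$ for at least two
$i$. The sets $P_i\cap f_iP_j$ are again disjoint, and
$f_if_jx\in P_i\cap f_iP_j$ holds for at least four pairs $(i,j)$. Renumber these
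sets and products as $Q_1,\ldots,Q_k$ and $h_1,\ldots,h_k$. The indicator
functions of the $Q_i$ give a function $p^*$ with $\Phi[p^*]\leq0$ for the rule
$\Phi[p](x)=4-\sum_{i=1}^kp_i(h_ix)$. Apply Theorem~\ref{t:Transfer} with
$\epsilon=1$.

(2)$\Rightarrow$(3). Put $A_{i,j}:=\{y\in U:p_i(y)>j/k\}$ for $1\leq i,j\leq k$.
For fixed $i$ and $y\in U$, the number of $j$ with $y\in A_{i,j}$ lies between
$kp_i(y)-1$ and $kp_i(y)$. So no point is in more than $k$ of the $A_{i,j}$, and
every computable point is in at least $3k-k$ of the $h_i^{-1}A_{i,j}$.

(3)$\Rightarrow$(4). Such a measure $\mu$ would satisfy
$2n\leq\sum_i\mu(g_iA_i\cap X\cmp)=\sum_i\mu(A_i\cap X\cmp)\leq n$.

(4)$\Rightarrow$(1) follows from Tarski's alternative.
\end{proof}

For example, (1) holds for every free action of a non-amenable group.
The multiplicity $n$ in (3) is a real limitation of our argument: we have removed
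it only in the situation of Proposition~\ref{p:Free}.

\begin{question}
If $X\cmp$ is paradoxical under a computable action, must it be effectively
paradoxical?
\end{question}
\noindent
Cancellation theorems of the required kind have recently been proved for certain
amenable actions on compact zero-dimensional spaces \cite{GlLi26,ElTi26}.

\section{Paradoxes and Non-Random Points}\label{s:Random}
We return to rational rotations of the sphere and ask which non-computable points
a paradox can include. A \emph{Martin-L\"of test} is a sequence of uniformly
r.e.\ open sets $U_k\subseteq\IS$ with $\lambda(U_k)\leq2^{-k}$. A point is
\emph{random} if it avoids $\bigcap_kU_k$ for every such test. This property is
invariant under rational rotations.

\begin{theorem}\label{t:Random}
A non-empty invariant set $Y\subseteq\IS$ is effectively paradoxical if and only
if it contains no random point. The same holds relative to any oracle.
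\end{theorem}
\noindent
So a single paradox serves all non-random points at once. We also obtain a
description of randomness that mentions neither measure nor complexity: a point
is random if and only if its orbit is not effectively paradoxical.

The main work is to show that \emph{every} sufficiently small singular covering
can be cut into finitely many pieces and stored in a given open set.

\begin{proposition}\label{p:Compress}
For each non-empty open $V\subseteq\IS$ there is a constant $c>0$ such that
$U\preceq V$ holds for every r.e.\ open $U\subseteq\IS$ with $\lambda(U)\leq c$.
The same holds relative to any oracle.
\end{proposition}
\noindent
Here $U$ may be dense, its measure may be uncomputable, and no point of it is
left out.

\begin{proof}[Proof (Theorem~\ref{t:Random}).]
There is a universal Martin-L\"of test \cite{HoRo09}, so the non-random points are
contained in r.e.\ open sets $U$ of arbitrarily small measure. Apply
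Proposition~\ref{p:Compress} to such a $U$ and to each of two disjoint open
hemispheres. This gives the two families of pieces.

Conversely, let $A_i$, $g_i$ and $k$ witness that $Y$ is effectively paradoxical.
Define uniformly r.e.\ open sets by $U_0:=\IS$ and
\[ U_{l+1}\;:=\;\bigcup\nolimits_{i\leq k}g_i(A_i\cap U_l)\;\cap\;
               \bigcup\nolimits_{i>k}g_i(A_i\cap U_l)\enspace. \]
Since $Y$ is invariant, induction gives $Y\subseteq U_l$. Since the $A_i$ are
disjoint, $2\lambda(U_{l+1})\leq\sum_i\lambda(A_i\cap U_l)\leq\lambda(U_l)$.
So $(U_l)_l$ is a test that captures all of $Y$. Both arguments relativize.
\end{proof}

Weak weak K\H{o}nig's lemma ($\mathsf{WWKL}$) asserts that every binary tree of
positive measure has a path. It is the principle that governs \emph{countable}
additivity in reverse mathematics \cite{YuSi90,BGS02}. In $\omega$-models it is
needed even to rule out a paradox with finitely many pieces:

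\begin{corollary}\label{c:WWKL}
An $\omega$-model of $\mathsf{RCA}_0$ satisfies $\mathsf{WWKL}$ if and only if it
satisfies the statement that the sphere is not paradoxical with open pieces under
rational rotations.
\end{corollary}
\begin{proof}
The sets of the model form a Turing ideal $\calI$. Its sphere is the invariant
set $\IS_\calI$ of points computable from members of $\calI$, and its open sets
are those r.e.\ relative to members of $\calI$. Open sets that are disjoint on
the dense set $\IS_\calI$ are disjoint outright. By Theorem~\ref{t:Random} the
model thus has no paradox if and only if, for every $\calO\in\calI$, some point
of $\IS_\calI$ is random relative to $\calO$.

Height and longitude identify $(\IS,\lambda)$ with the unit square, computably in
both directions away from one meridian. Via binary expansions, the condition
therefore says that for every $\calO\in\calI$ the ideal contains a binary
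sequence that is Martin-L\"of random relative to $\calO$. This characterizes the
$\omega$-models of $\mathsf{WWKL}$ \cite{AKLS04}.
\end{proof}

\subsection{Compressing a Singular Covering}
It remains to prove Proposition~\ref{p:Compress}. For a finite list $T$ of
rotations, repetitions allowed, write
$P_Tf(y):=\frac1{|T|}\sum_{\tau\in T}f(\tau y)$. We need the spectral gap of
\person{Lubotzky}, \person{Phillips} and \person{Sarnak} \cite{LPS86}:

\begin{fact}\label{f:LPS}
Let $T_0$ consist of the six rational rotations through $\pm\arccos(-\tfrac35)$
about the coordinate axes. Then $\|P_{T_0}f\|_2\leq\tfrac{\sqrt5}{3}\|f\|_2$ for
all $f\in L^2(\IS,\lambda)$ with $\int f\,d\lambda=0$.
\end{fact}

Let $B(x,r)$ and $\cball(x,r)$ denote open and closed caps in $\IS$ with respect
to Euclidean distance. Both have measure exactly $r^2/4$ for $r\leq2$.

Rational rotations are dense among all rotations. Given $V$, we can therefore fix
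an open rational cap $V_0$ and rational rotations $h_1,\ldots,h_{81}$ such that
the $h_iV_0$ are pairwise disjoint subsets of $V$. By compactness we can also fix
a finite list $L$ of rational rotations such that every point is moved into $V_0$
by some member of $L$. Put
\[ \beta:=\frac1{2|L|},\qquad c:=\frac{\beta}{1000}\enspace. \]
Choose $m$ so that $\eta:=(\sqrt5/3)^m$ satisfies $(2\eta/\beta)^2\leq1/128$.
Let $T$ list all products $\ell\tau_1\cdots\tau_m$ with $\ell\in L$ and
$\tau_i\in T_0$, and abbreviate $P:=P_T=P_{T_0}^mP_L$. Then
\begin{equation}\label{e:Reach}
 P\cf{V_0}\geq2\beta\quad\text{at every point of }\IS,
\end{equation}
and every Borel set $F$ satisfies
\begin{equation}\label{e:Mixing}
 \lambda(F)\leq\beta/2\quad\Longrightarrow\quad
 \lambda\{P\cf{F}\geq\beta\}\leq\lambda(F)/128\enspace.
\end{equation}
To see (\ref{e:Mixing}), let $f:=\cf{F}-\lambda(F)$. Then $Pf\geq\beta/2$ on the
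set in question, and $\|Pf\|_2^2\leq\eta^2\lambda(F)$ by Fact~\ref{f:LPS}.
Now apply Chebyshev's inequality.

Let $U=\bigcup_nB_n$ be enumerated by open rational caps, with $\lambda(U)\leq c$.
We move ever larger parts of $U$ into $81$ copies of $V_0$, and we never revoke a
move. The danger is that some point not yet moved finds all its images under $T$
occupied. To prevent this we also move points that are about to run out of room,
whether or not they belong to $U$. Expansion keeps this precaution from spreading
too far.

\begin{definition}\label{d:State}
A \emph{move} $(x,r,\tau,i)$ consists of a point $x\in\IS$ with algebraic
coordinates, a rational $r>0$, a member $\tau$ of $T$, and a \emph{color}
$i\in\{1,\ldots,81\}$. Its \emph{source} is $B(x,r)$ and its \emph{target} is
$\cball(\tau x,r)$.

A \emph{state} is a finite set of moves together with a finite union $Z$ of open
caps having algebraic centers and rational radii. Write $M$ for the union of the
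sources and $W$ for the union of the targets. The state is \emph{admissible} if
\begin{enumerate}
\item[i)] $W\subseteq V_0\cap Z$, and distinct moves of the same color have
disjoint targets;
\item[ii)] $P\cf{W}(y)<\beta$ for every $y\notin M$;
\item[iii)] $M\subseteq B_1\cup\ldots\cup B_n\cup\{P\cf{Z}\geq\beta\}$ for some $n$;
\item[iv)] $\lambda(Z)<64\,\lambda(M)+c$;
\item[v)] $\lambda(Z)<130\,c$.
\end{enumerate}
\end{definition}
\noindent
The empty state is admissible. The last condition maintains itself:

\begin{observation}\label{o:Bootstrap}
If $M$ and $Z$ satisfy iii), iv) and $\lambda(Z)\leq\beta/2$, then v) holds and
$\lambda(M)<3c$.
\end{observation}
\noindent
Indeed, iii) and (\ref{e:Mixing}) give $\lambda(M)\leq c+\lambda(Z)/128$.
With iv) this yields $\lambda(Z)<65c+\lambda(Z)/2$, and both bounds follow.

\begin{lemma}\label{l:Extend}
Let $K$ be a closed cap contained in some $B_n$. For every admissible state there
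is an admissible state that contains all its moves and whose sources cover $K$.
\end{lemma}

\begin{proof}[Proof (Proposition~\ref{p:Compress}).]
Admissibility is semi-decidable. Conditions i), ii), and iii) for a given $n$ are
first-order statements about real algebraic numbers, hence decidable by Tarski's
quantifier elimination. So is $K\subseteq M$ for a rational cap $K$.
Conditions iv) and v) are strict inequalities between computable reals.

Enumerate closed rational caps $K_1,K_2,\ldots$ with union $U$, each inside some
$B_n$. By Lemma~\ref{l:Extend} and exhaustive search we compute admissible states
with increasing sets of moves such that the sources of the $l$-th state cover
$K_l$. For $\tau$ in $T$ and $i\leq81$, let $A_{\tau,i}$ be the union of the caps
$h_iB(\tau x,r)$ over all moves $(x,r,\tau,i)$ that ever occur. These finitely
many sets are r.e.\ open. By i) and the choice of the $h_i$, they are pairwise
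disjoint subsets of $V$. Finally $U\subseteq\bigcup_{\tau,i}(h_i\tau)^{-1}A_{\tau,i}$.
The construction uses only the enumeration $(B_n)_n$, so it relativizes.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{l:Extend}).]
Let $M,W,Z$ belong to the given state. Choose a rational $\delta>0$ so small that
$4\delta^2\leq c$ and the following hold.
\begin{enumerate}
\item[(A)] For each $y\notin M$, more than $\beta|T|$ members $\tau$ of $T$ satisfy
$\cball(\tau y,4\delta)\subseteq V_0\setminus W$.
\item[(B)] The $2\delta$-neighborhood of $W$ lies in $Z$, and that of $K$ lies in
$B_n$.
\item[(C)] The set $M_\delta$ of points of $M$ at distance less than $2\delta$
from $\IS\setminus M$ satisfies
$\lambda(Z)+64\,\lambda(M_\delta)<64\,\lambda(M)+c$.
\end{enumerate}
For (A), note that $P\cf{V_0\setminus W}>\beta$ outside $M$ by (\ref{e:Reach})
and ii), and that $V_0\setminus W$ is open. The points $y$ with the stated
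property thus form open sets which increase as $\delta\to0$ and together cover
the compact set $\IS\setminus M$. Condition~(B) holds by compactness of $W$ and
$K$. Condition~(C) follows from iv), because $M$ is open and so $M_\delta$
decreases to the empty set.

\smallskip\noindent\emph{A finite graph.}
Let $N\subseteq\IS$ be a maximal set of algebraic points with mutual distances at
least $\delta$. It is finite, and the caps $B(x,\delta/2)$, $x\in N$, are
disjoint. The caps $B(x,\delta)$ cover $\IS$: the uncovered set is defined by
polynomial conditions with algebraic coefficients, so it would otherwise contain
an algebraic point. By comparing areas, each $x\in N$ has at most
$(4.5/0.5)^2-1=80$ other points of $N$ within distance $4\delta$. Color $N$
greedily with $81$ colors so that points of equal color are more than $4\delta$
apart.

Call $x\in N$ a \emph{client} if $B(x,\delta)\not\subseteq M$, and call $z\in N$
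a \emph{slot} if $\cball(z,2\delta)\subseteq V_0\setminus W$. Form the bipartite
graph in which a client $x$ is adjacent to a slot $z$ if $\|\tau x-z\|<\delta$
for some $\tau$ in $T$. We claim:
\begin{equation}\label{e:Hall}
 \text{every set $D$ of clients with $|D|\,\delta^2\leq\beta/2$
 is adjacent to at least $|D|$ slots.}
\end{equation}
Suppose the set $E$ of adjacent slots has $|E|<|D|$. Then
$F:=\bigcup_{z\in E}B(z,2\delta)$ has $\lambda(F)\leq|D|\,\delta^2\leq\beta/2$.
Given $x\in D$, pick $y\in B(x,\delta)\setminus M$. For each $\tau$ as in (A),
pick $z\in N$ with $\|\tau x-z\|<\delta$. Then
$\cball(z,2\delta)\subseteq\cball(\tau y,4\delta)$, so $z\in E$ and
$\tau B(x,\delta)\subseteq F$. Hence $P\cf{F}\geq\beta$ on $B(x,\delta)$.
Now (\ref{e:Mixing}) gives $|D|\,\delta^2/16\leq|D|\,\delta^2/128$, which is
absurd.

\smallskip\noindent\emph{Serving the clients.}
Starting from empty sets, we grow a set $D$ of clients and a set $E$ of slots
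that are perfectly matched in this graph. At any moment put
\[ M':=M\cup\bigcup_{x\in D}B(x,\delta),\quad
   W':=W\cup\bigcup_{z\in E}\cball(z,2\delta),\quad
   Z':=Z\cup\bigcup_{z\in E}B(z,4\delta)\enspace. \]
A client $x\notin D$ is \emph{urgent} if $B(x,\delta)$ meets
$K\cup\{P\cf{W'}\geq\beta\}$. As long as there is an urgent client, we add one to
$D$. We show by induction that the matching can be extended and that $M',Z'$
satisfy iii)--v) throughout.

Let $x$ be urgent. By Observation~\ref{o:Bootstrap},
$|D|\,\delta^2\leq16\,\lambda(M')<48c$. Hence (\ref{e:Hall}) applies to all
subsets of $D\cup\{x\}$, and by Hall's theorem this set can be matched.
So the present matching has an augmenting path starting at $x$. Switching along
it adds $x$ to $D$ and one new slot to $E$, and removes no slot from $E$.
In particular $W'$ and $Z'$ only grow. It remains to check the three conditions.
\begin{enumerate}
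\item[iii)] If $B(x,\delta)$ meets $K$, it lies in $B_n$ by (B). Otherwise it
contains a point $y$ with $P\cf{W'}(y)\geq\beta$. For any $y'\in B(x,\delta)$,
the relation $\tau y\in W'$ implies $\tau y'\in Z'$, by (B) and the definition of
$Z'$. Thus $P\cf{Z'}\geq\beta$ on all of $B(x,\delta)$.
\item[iv)] The disjoint caps of radius $\delta/2$ around the clients in $D$ meet
$M$ only within $M_\delta$. Therefore
$\lambda(M')\geq\lambda(M)+|D|\,\delta^2/16-\lambda(M_\delta)$, while
$\lambda(Z')\leq\lambda(Z)+4|D|\,\delta^2$. Now use (C).
\item[v)] The step increases $\lambda(Z')$ by at most $4\delta^2\leq c$, so to
less than $131c\leq\beta/2$. Observation~\ref{o:Bootstrap} applies.
\end{enumerate}

\noindent\emph{The new state.}
Since $N$ is finite, eventually no client is urgent. For each $x\in D$, let $z$
be its slot, choose $\tau$ with $\|\tau x-z\|<\delta$, and add the move
$(x,\delta,\tau,i)$ where $i$ is the color of $z$. Replace $Z$ by $Z'$.
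The union of the sources is now $M'$, so iii)--v) hold.

The target of a new move lies in $\cball(z,2\delta)$. It is thus contained in
$V_0\cap Z'$ and disjoint from all old targets. New targets of equal color are
disjoint because their slots are more than $4\delta$ apart. This gives i).

Finally let $y\notin M'$ and take $x\in N$ with $y\in B(x,\delta)$. Then $x$ is a
client outside $D$, and it is not urgent. Hence $y\notin K$ and
$P\cf{W'}(y)<\beta$. As all targets lie in $W'$, this proves ii) and
$K\subseteq M'$.
\end{proof}

\subsection{Related Work}\label{s:Related}
\person{Marks} and \person{Unger} \cite{MaUn16} extended the work of
\cite{DoFo94} by showing that every paradoxical Borel action on a Polish space is
paradoxical with pieces having the Baire property. Theorem~\ref{t:Tarski} is a
statement in the same spirit about computable points. Computable paradoxical
decompositions of \emph{discrete} computable sets are constructed in
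\cite{DuIv22} by an effective Hall theorem. That setting provides a listing of
the points and decidable equality, and $\IS\cmp$ has neither. For topological
anomalies of the computable points of $\IR^d$, see \cite{Kiha20}.

Several ingredients of our proofs have precedents. \person{Slutsky} \cite{Slut26}
solves the Borel Ruziewicz problem by constructing bounded Borel flows of
positive divergence on invariant null sets. He averages countably many continuous
fields by means of orbit cut-offs and a random threshold, and
Lemma~\ref{l:Patch}b+c) is a device of the same kind. His theorem is also the
nearest relative of Proposition~\ref{p:Compress}, though it concerns Borel flows
rather than disjoint r.e.\ open pieces. Passing from an almost equivariant map
into probability vectors to open sets by a threshold is used for compact amenable
actions in \cite{GGKN23}. Spectral gaps and augmenting paths are the tools of
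\cite{GMP22} for measurable equidecompositions. On-line matching in expanders,
and the early treatment of vertices about to be blocked, come from the theory of
non-blocking networks \cite{FFP88,ALM96}.

Our two methods have different strengths. The first gives the optimal number of
pieces and the second the optimal set of points, which suggests the following

\begin{question}
Is the set of all non-random points of $\IS$ effectively paradoxical with six
pieces? Is the equivalence in Corollary~\ref{c:WWKL} provable in $\mathsf{RCA}_0$?
\end{question}

\begin{thebibliography}{GGKN23}
\bibitem[AKLS04]{AKLS04}
\textsc{K.~Ambos-Spies, B.~Kjos-Hanssen, S.~Lempp, T.A.~Slaman}:
``Comparing DNR and WWKL'', pp.1089--1104 in \emph{J.~Symbolic Logic}
vol.\textbf{69} (2004).
\bibitem[ALM96]{ALM96}
\textsc{S.~Arora, F.T.~Leighton, B.M.~Maggs}:
``On-Line Algorithms for Path Selection in a Nonblocking Network'',
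pp.600--625 in \emph{SIAM J.~Computing} vol.\textbf{25} (1996).
\bibitem[BaTa24]{BaTa24}
\textsc{S.~Banach, A.~Tarski}:
``Sur la d\'ecomposition des ensembles de points en parties respectivement
congruentes'', pp.244--277 in \emph{Fund.\ Math.} vol.\textbf{6} (1924).
\bibitem[BGS02]{BGS02}
\textsc{D.K.~Brown, M.~Giusto, S.G.~Simpson}:
``Vitali's Theorem and WWKL'', pp.191--206 in \emph{Arch.\ Math.\ Logic}
vol.\textbf{41} (2002).
\bibitem[DoFo94]{DoFo94}
\textsc{R.~Dougherty, M.~Foreman}:
``Banach--Tarski Decompositions Using Sets with the Property of Baire'',
pp.75--124 in \emph{J.~Amer.\ Math.\ Soc.} vol.\textbf{7} (1994).
\bibitem[DuIv22]{DuIv22}
\textsc{K.~Duda, A.~Ivanov}:
``Computable Paradoxical Decompositions'', arXiv:2203.07730 (2022).
\bibitem[ElTi26]{ElTi26}
\textsc{G.~Elek, \'A.~Tim\'ar}:
``The Almost Finite--Purely Infinite Dichotomy for Minimal Amenable Ample
Groupoids'', arXiv:2610.06713 (2026).
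\bibitem[FFP88]{FFP88}
\textsc{P.~Feldman, J.~Friedman, N.~Pippenger}:
``Wide-Sense Nonblocking Networks'', pp.158--173 in
\emph{SIAM J.~Discrete Math.} vol.\textbf{1} (1988).
\bibitem[GGKN23]{GGKN23}
\textsc{E.~Gardella, S.~Geffen, J.~Kranz, P.~Naryshkin}:
``Classifiability of Crossed Products by Nonamenable Groups'',
\emph{J.~reine angew.\ Math.} vol.\textbf{797} (2023); arXiv:2201.03409.
\bibitem[GlLi26]{GlLi26}
\textsc{E.~Glasner, C.~Liu}:
``Comparison and Almost Finiteness for Actions of Amenable Groups'',
arXiv:2609.23702 (2026).
\bibitem[GMP22]{GMP22}
\textsc{\L.~Grabowski, A.~M\'ath\'e, O.~Pikhurko}:
``Measurable Equidecompositions for Group Actions with an Expansion Property'',
pp.4277--4326 in \emph{J.~Eur.\ Math.\ Soc.} vol.\textbf{24} (2022).
\bibitem[HoRo09]{HoRo09}
\textsc{M.~Hoyrup, C.~Rojas}:
``Computability of Probability Measures and Martin-L\"of Randomness over Metric
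Spaces'', pp.830--847 in \emph{Information and Computation} vol.\textbf{207} (2009).
\bibitem[Kiha20]{Kiha20}
\textsc{T.~Kihara}:
``The Brouwer Invariance Theorems in Reverse Mathematics'',
\emph{Forum Math.\ Sigma} vol.\textbf{8} (2020); arXiv:2002.10715.
\bibitem[KrLa57]{KrLa57}
\textsc{G.~Kreisel, D.~Lacombe}:
``Ensembles r\'ecursivement mesurables et ensembles r\'ecursivement ouverts ou
ferm\'es'', pp.1106--1109 in \emph{C.~R.\ Acad.\ Sci.\ Paris} vol.\textbf{245} (1957).
\bibitem[LeZi08]{LeZi08}
\textsc{S.~Le Roux, M.~Ziegler}:
``Singular Coverings and Non-Uniform Notions of Closed Set Computability'',
pp.545--560 in \emph{Math.\ Logic Quarterly} vol.\textbf{54} (2008);
arXiv:cs/0610080.
\bibitem[LPS86]{LPS86}
\textsc{A.~Lubotzky, R.~Phillips, P.~Sarnak}:
``Hecke Operators and Distributing Points on the Sphere I'', pp.S149--S186 in
\emph{Comm.\ Pure Appl.\ Math.} vol.\textbf{39} (1986); Part~II, pp.401--420 in
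vol.\textbf{40} (1987).
\bibitem[MaUn16]{MaUn16}
\textsc{A.~Marks, S.~Unger}:
``Baire Measurable Paradoxical Decompositions via Matchings'',
pp.397--410 in \emph{Adv.\ Math.} vol.\textbf{289} (2016).
\bibitem[Slut26]{Slut26}
\textsc{K.~Slutsky}: ``The Borel Ruziewicz Problem'', arXiv:2611.24066 (2026).
\bibitem[\'Swie94]{Swie94}
\textsc{S.~\'Swierczkowski}:
``A Class of Free Rotation Groups'', pp.221--226 in \emph{Indag.\ Math.}
vol.\textbf{5} (1994).
\bibitem[Wago85]{Wago85}
\textsc{S.~Wagon}: ``\emph{The Banach--Tarski Paradox}'',
Cambridge University Press (1985).
\bibitem[Wehr94]{Wehr94}
\textsc{F.~Wehrung}:
``Baire Paradoxical Decompositions Need at Least Six Pieces'',
pp.643--644 in \emph{Proc.\ Amer.\ Math.\ Soc.} vol.\textbf{121} (1994).
\bibitem[Weih00]{Weih00}
\textsc{K.~Weihrauch}: ``\emph{Computable Analysis}'', Springer (2000).
\bibitem[YuSi90]{YuSi90}
\textsc{X.~Yu, S.G.~Simpson}:
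``Measure Theory and Weak K\"onig's Lemma'', pp.171--180 in
\emph{Arch.\ Math.\ Logic} vol.\textbf{30} (1990).
\bibitem[ZaTs62]{ZaTs62}
\textsc{I.D.~Zaslavski\u{\i}, G.S.~Tse\u{\i}tin}:
``On Singular Coverings and Related Properties of Constructive Functions'',
pp.458--502 in \emph{Trudy Mat.\ Inst.\ Steklov.} vol.\textbf{67} (1962).
\bibitem[Zieg09]{Zieg09}
\textsc{M.~Ziegler}:
``Physically-Relativized Church--Turing Hypotheses'',
\emph{Appl.\ Math.\ Comput.} vol.\textbf{215} (2009); arXiv:0805.1292.
\end{thebibliography}
\end{document}
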